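\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\overline{\Omega}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}
\title[The Dirichlet problem by duality]{A short solution of the Dirichlet problem for the Lagrangian mean curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bhattacharya's theorem that the Lagrangian mean curvature equation with $C^{1,1}$ supercritical phase is classically solvable on a bounded, uniformly convex domain for all continuous boundary data. We apply the Evans--Krylov theorem and the weak Harnack inequality to the Legendre transform of a Perron envelope. No boundary derivative estimate, Jacobi inequality or constant rank theorem is needed.
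\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded, uniformly convex domain. We study the problem
\begin{equation}\label{DP}
\begin{cases}
F(D^2u):=\sum_{i=1}^n\arctan\lambda_i=\psi(x)&\text{in }\Omega,\\
u=\phi&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $D^2u$. Our purpose is to give a simple proof of the main theorem of Bhattacharya \cite{B}.

\begin{theorem}\label{main}
Let $\phi\in C^0(\partial\Omega)$ and $\delta>0$, and let $\psi\in C^{1,1}(\Om)$ take values in $[(n-2)\frac\pi2+\delta,\,n\frac\pi2)$. Then \eqref{DP} has exactly one solution $u\in C^2(\Omega)\cap C^0(\Om)$, and $u\in C^{2,\alpha}_{\rm loc}(\Omega)$ for every $\alpha\in(0,1)$.
\end{theorem}

The second result of \cite{B}, which goes back to Harvey--Lawson \cite{HL2} and Yuan, follows from the same barriers and standard viscosity theory. We include it for completeness and claim no novelty for its proof.

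\begin{theorem}\label{const}
Let $\phi\in C^0(\partial\Omega)$, and let $\psi$ be a constant in $(-n\frac\pi2,n\frac\pi2)$. Then \eqref{DP} has exactly one viscosity solution $u\in C^0(\Om)$.
\end{theorem}

The function $\psi$ is the phase of the Lagrangian graph $\{(x,Du(x))\}$, and its gradient determines the mean curvature of that graph. Constant phase gives the special Lagrangian equation of Harvey--Lawson \cite{HL1}. Yuan \cite{Y2} showed that the sets $\{F\ge c\}$ are convex for $c\ge(n-2)\frac\pi2$. Phases above this value are called supercritical.

The earlier proofs of Theorem \ref{main} known to us rest on two a priori estimates. The first is a $C^2$ estimate up to the boundary, in the tradition of Caffarelli--Nirenberg--Spruck \cite{CNS}, which solves the problem for smooth data; see Collins--Picard--Wu \cite{CPW}, Bhattacharya \cite{B} and Lu \cite{Lu}. The second is an interior Hessian estimate, which allows the passage to continuous data. It was proved in \cite{B2} by means of a Jacobi inequality and integral estimates on the graph, following the constant phase work of Wang--Yuan \cite{WY}. Zhou \cite{Z} and Ding \cite{D} extended it to Lipschitz phases. For constant phase there are also proofs by compactness, due to Li \cite{Li}, and by doubling, due to Shankar \cite{S}. Perron's method gives continuous viscosity solutions, see Dinew--Do--T\^o \cite{DDT}, but does not by itself give regularity.

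We use neither estimate. Let $u$ be the supremum of the \emph{classical} subsolutions, and let $v$ be the Legendre transform of $u+\frac K2|x|^2$ for a large $K$. Since $u$ is a uniform limit of classical subsolutions, it is easy to check that $v$ solves an equation
\[
G(D^2v)=g(Dv)
\]
with $G$ convex and uniformly elliptic. Hence $v\in C^{2,\alpha}$, and it remains to prove $D^2v>0$. For this we fix a direction $e$ and look at the second difference of $v$ in that direction. It is a nonnegative supersolution, up to an error caused by the variable phase, and an elementary convexity inequality bounds this error by the second difference itself. So if $v_{ee}$ vanishes at a point, it vanishes nearby. Then $Dv$ is constant along a ray, which is impossible because a convex function has bounded subdifferential at an interior point.

Several ingredients are borrowed. Up to scaling and the addition of a quadratic, the passage from $u$ to $v$ is the Lewy--Yuan rotation \cite{Y1}, and Yuan \cite{Y2} observed that a small rotation keeps the phase supercritical. The closest earlier work is the scheme of Chen--Shankar--Yuan \cite{CSY}: rotate a viscosity solution, prove that the rotated potential is regular, and return by a constant rank argument. It was developed for convex solutions with variable phase by Bhattacharya--Shankar \cite{BS1,BS2}, and for certain semiconvex solutions with constant subcritical phase by Mooney--Shankar \cite{MS}. The weak Harnack inequality is used in constant rank arguments in \cite{SW,MS}. Second differences are a classical tool for concave equations \cite[Chapter 6]{CC}; see Hung--Liu--Trudinger \cite{HLT} for a recent use in interior estimates. Our simplification lies in the choice of the Perron class, and in replacing the constant rank theorem by the short computation in Claim \ref{open}, which involves no eigenvalues and does not differentiate the equation.

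\begin{remark}
Of uniform convexity we use only that $\Omega$ is convex and that
\begin{equation}\label{strict}
\text{for each $y\in\partial\Omega$ there is an affine $\ell$ with $\ell(y)=0$ and $\ell>0$ on $\Om\setminus\{y\}$.}
\end{equation}
Thus both theorems hold on every bounded, strictly convex domain, with no smoothness of $\partial\Omega$. On the other hand, we do not recover the boundary regularity for smooth data proved in \cite{B}, or the results for Lipschitz phases in \cite{Z,D}.
\end{remark}

Section 2 contains the algebra and the two textbook estimates that we need. In Section 3 we construct the Perron envelope. Sections 4 and 5 prove Theorems \ref{main} and \ref{const}. The appendix gives an elementary proof of the known concavity property of $F$.

\section{Preliminaries}

All matrices are real and symmetric. Viscosity inequalities are tested with quadratic polynomials, as in \cite[Proposition 2.4]{CC}. We call $G$ uniformly elliptic if there are $0<\kappa_0\le\kappa_1$ such that, for all $M$ and $N$,
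\begin{equation}\label{pucci}
G(M+N)-G(M)\ \ge\ \mathcal M^-(N):=\min_{\kappa_0I\le A\le\kappa_1I}\tr(AN).
\end{equation}
We use the following two standard results.

\begin{theorem}[Evans--Krylov, Caffarelli; {\cite[Theorems 6.6 and 8.1]{CC}}]\label{EK}
If $G$ is convex and uniformly elliptic and $f$ is locally Lipschitz, then every continuous viscosity solution of $G(D^2v)=f$ is locally $C^{2,\alpha}$, for some $\alpha\in(0,1)$.
\end{theorem}

\begin{theorem}[Weak Harnack inequality; {\cite[Theorem 9.22]{GT}}]\label{WH}
If $h\in C^2(\overline{B_{2r}})$ is nonnegative and $\mathcal M^-(D^2h)\le C_0(|Dh|+h)$, then $\int_{B_r}h^p\le C\inf_{B_r}h^p$, where $p,C>0$ depend only on $n,\kappa_0,\kappa_1,C_0$ and $r$.
\end{theorem}

The operator $F$ is smooth, with $DF(A)=(I+A^2)^{-1}>0$. Put
\[
\Gamma=\{A: F(A)>(n-2)\tfrac\pi2\},\qquad T(s)=\tan\big(s-(n-1)\tfrac\pi2\big),\qquad H=T\circ F\ \text{ on }\Gamma.
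\]
The function $T$ is smooth and strictly increasing on $((n-2)\frac\pi2,n\frac\pi2)$. The next lemma is due to Yuan \cite{Y2} and, for the concavity of $H$, to Takahashi \cite{T}. It is proved in the appendix.

\begin{lemma}\label{concave}
\begin{enumerate}
\item If $0<\delta<\pi$ and $F(A)\ge(n-2)\frac\pi2+\delta$, then $A\ge-(\cot\delta) I$.
\item The set $\Gamma$ is convex and $H$ is concave on $\Gamma$. In particular, $\{F\ge c\}$ is convex for $c>(n-2)\frac\pi2$.
\end{enumerate}
\end{lemma}

From here to the end of Section 4, the hypotheses of Theorem \ref{main} are in force. They imply $\delta<\pi$. We fix
\[
K=\cot\frac{\delta}{2n}>0,\qquad m=K-\cot\delta>0.
\]
The following lemma describes the equation in the dual variables.

\begin{lemma}\label{dual}
There are a convex, uniformly elliptic operator $G$, defined on all symmetric matrices, and a function $g\in C^{1,1}(\Om)$ such that, for all $M>0$ and $x\in\Om$,
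\[
\sgn\big(G(M)-g(x)\big)=\sgn\big(\psi(x)-F(M^{-1}-KI)\big).
\]
\end{lemma}

\begin{proof}
Let $R(M)=KI-(1+K^2)M$. For $\lambda>-K$, the subtraction formula for the tangent gives $\arctan\lambda-\frac\delta{2n}=\arctan\big(K-\frac{1+K^2}{\lambda+K}\big)$. Therefore
\begin{equation}\label{rot}
F(R(M))=F(M^{-1}-KI)-\tfrac\delta2\qquad\text{for }M>0.
\end{equation}
Let $s_0=(n-2)\frac\pi2+\frac\delta2$, and note that $F(KI)=n\frac\pi2-\frac\delta2>s_0$. By Lemma \ref{concave}(1), the set $\mathcal C=\{B: B\le KI,\ F(B)\ge s_0\}\subset\Gamma$ is compact. Define
\[
\widetilde H(A)=\min_{B\in\mathcal C}\big\{H(B)+\tr\big(DH(B)(A-B)\big)\big\}.
\]
This operator is concave. It is uniformly elliptic because $DH$ is continuous and positive definite on $\mathcal C$. It equals $H$ on $\mathcal C$ by Lemma \ref{concave}(2).

If $A\le KI$ and $A\notin\mathcal C$, then $F(A)<s_0$, so the segment from $A$ to $KI$ contains a matrix $B\in\mathcal C$ with $F(B)=s_0$. As $B\ge A$ and $B\ne A$, we get $\widetilde H(A)<\widetilde H(B)=T(s_0)$. Hence, whether or not $A\in\mathcal C$,
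\[
\sgn\big(\widetilde H(A)-T(s)\big)=\sgn\big(F(A)-s\big)\qquad\text{for }A\le KI,\quad s_0\le s<n\tfrac\pi2.
\]
Take $A=R(M)$ and $s=\psi(x)-\frac\delta2$. By \eqref{rot}, the lemma holds with $G=-\widetilde H\circ R$ and $g=-T(\psi-\frac\delta2)$.
\end{proof}

\section{The envelope of classical subsolutions}

Define
\[
\mathcal S=\{w\in C^2(\Omega)\cap C^0(\Om):\ F(D^2w)\ge\psi\text{ in }\Omega,\ \ w<\phi\text{ on }\partial\Omega\},\qquad u=\sup_{w\in\mathcal S}w.
\]

\begin{proposition}\label{perron}
\begin{enumerate}
\item $u\in C^0(\Om)$, $u=\phi$ on $\partial\Omega$, and $u+\frac12(\cot\delta)|x|^2$ is convex.
\item There are $w_k\in\mathcal S$ with $w_k\to u$ uniformly on $\Om$.
\item If a quadratic $P$ touches $u$ from below at $x_0\in\Omega$, then $F(D^2P)\le\psi(x_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Fix $a>0$ with $n\arctan a>\max|\psi|$. Given $y\in\partial\Omega$ and $\varepsilon>0$, take $\ell$ from \eqref{strict} and set
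\begin{equation}\label{barrier}
b^\pm(x)=\phi(y)\pm\Big(\varepsilon+N\ell(x)-\frac a2|x-y|^2\Big).
\end{equation}
Then $F(D^2b^+)<\psi<F(D^2b^-)$. Since $\phi$ is continuous, $b^-<\phi<b^+$ on $\partial\Omega$ when $N$ is large. Thus $b^-\in\mathcal S$. For $w\in\mathcal S$, the function $w-b^+$ has no interior maximum, so $w\le b^+$. Hence $b^-\le u\le b^+$. As $\varepsilon$ is arbitrary, $u(y)=\phi(y)$ and $u$ is continuous at $y$. By Lemma \ref{concave}(1), $u+\frac12(\cot\delta)|x|^2$ is a finite supremum of convex functions. So it is convex, and continuous in $\Omega$.

(2) We use the regularized maximum familiar from pluripotential theory. For $\eta>0$, choose a smooth convex $\chi$ on $\R$ with $\chi(s)=|s|$ for $|s|\ge\eta$, and put
\[
w\vee_\eta\tilde w=\tfrac12\big(w+\tilde w+\chi(w-\tilde w)\big).
\]
This lies between $\max(w,\tilde w)$ and $\max(w,\tilde w)+\eta$, and it equals $w$ where $w\ge\tilde w+\eta$. Moreover $|\chi'|\le1$ and
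\[
D^2(w\vee_\eta\tilde w)\ge\tfrac{1+\chi'}2D^2w+\tfrac{1-\chi'}2D^2\tilde w.
\]
Since $\{F\ge\psi(x)\}$ is convex, the regularized maximum of two classical subsolutions is a classical subsolution. Taking $\eta$ small, we see that any two members of $\mathcal S$ lie below a third.

Now let $\varepsilon>0$. The relatively open sets $\{w>u-\varepsilon\}$, $w\in\mathcal S$, cover $\Om$, so finitely many of them do. Hence a single $w\in\mathcal S$ satisfies $u-\varepsilon<w\le u$ on $\Om$.

(3) Suppose $F(D^2P)>\psi(x_0)$. Choose $r,\varepsilon>0$ so small that, on $\overline{B_r(x_0)}\subset\Omega$, we have $P\le u$ and the quadratic $\widetilde P=P+\varepsilon(r^2-2|x-x_0|^2)$ satisfies $F(D^2\widetilde P)>\psi$. On $\partial B_r(x_0)$ we have $\widetilde P<u$, so $\widetilde P<w_k$ there for a large $k$. For small $\eta$, the function $w_k\vee_\eta\widetilde P$ equals $w_k$ near $\partial B_r(x_0)$. Extended by $w_k$ outside the ball, it belongs to $\mathcal S$. But it exceeds $u$ at $x_0$, a contradiction.
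\end{proof}

\section{Proof of Theorem \ref{main}}

We show in four steps that the envelope $u$ is the required solution.

\medskip
\noindent\textbf{Step 1. The Legendre transform.}
Let
\[
U(x)=u(x)+\frac K2|x|^2,\qquad v(z)=\max_{x\in\Om}\big(x\cdot z-U(x)\big)\quad(z\in\R^n).
\]
The function $U-\frac m2|x|^2$ is convex. So the maximum is attained at a unique point $X(z)$, and
\[
v(z')\ge x\cdot z'-U(x)+\frac m2|x-X(z')|^2\qquad\text{for all }x\in\Om,\ z'\in\R^n.
\]
Choosing $x=X(z)$ gives
\begin{equation}\label{key}
v(z')-v(z)-X(z)\cdot(z'-z)\ \ge\ \frac m2\,|X(z')-X(z)|^2.
\end{equation}
Adding the same inequality with $z$ and $z'$ exchanged shows that $X$ is Lipschitz. By \eqref{key}, $X(z)$ is a subgradient of the convex function $v$ at $z$. Hence $v\in C^{1,1}$ and $Dv=X$.

Let $Z$ be the open set $\{z: Dv(z)\in\Omega\}$. For $x\in\Omega$, the definition of $X$ shows that
\begin{equation}\label{fiber}
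\{z: Dv(z)=x\}=\partial U(x).
\end{equation}
This is the subdifferential of a convex function at an interior point, so it is nonempty, compact and convex.

\medskip
\noindent\textbf{Step 2. The dual equation.}

\begin{claim}\label{eq}
The function $v$ belongs to $C^{2,\alpha}_{\rm loc}(Z)$ for some $\alpha\in(0,1)$, and $G(D^2v)=g(Dv)$ in $Z$.
\end{claim}

\begin{proof}
The function $f=g\circ Dv$ is Lipschitz. By Theorem \ref{EK}, it suffices to show that $G(D^2v)=f$ in $Z$ in the viscosity sense.

\emph{Supersolution.} Take $w_k$ from Proposition \ref{perron}(2), and let $v_k$ be the Legendre transform of $W_k=w_k+\frac K2|x|^2$. Since $D^2W_k\ge mI$, Step 1 applies to $v_k$. We have $v_k\to v$ uniformly. These functions are convex and $C^1$, so $Dv_k\to Dv$ locally uniformly. Thus, on a ball $B\Subset Z$ and for large $k$, the maximum point $x=Dv_k(z)$ lies in $\Omega$ and satisfies $DW_k(x)=z$. By the inverse function theorem, $v_k\in C^2(B)$ and
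\[
D^2v_k(z)=\big(D^2w_k(x)+KI\big)^{-1}.
\]
Since $F(D^2w_k)\ge\psi$, Lemma \ref{dual} gives $G(D^2v_k)\le g(Dv_k)$ in $B$. Viscosity inequalities pass to uniform limits \cite[Proposition 2.9]{CC}, so $G(D^2v)\le f$.

\emph{Subsolution.} Let a quadratic $Q$ touch $v$ from above at $z_0\in Z$. Then $M=D^2Q\ge0$, and $DQ(z_0)=Dv(z_0)=:x_0\in\Omega$. We must show $G(M)\ge g(x_0)$. By adding $\varepsilon|z-z_0|^2$ to $Q$ and letting $\varepsilon\to0$, we may assume $M>0$. For small $\xi$, put $x=x_0+\xi$ and $z=z_0+M^{-1}\xi$. Then
\[
U(x)\ge x\cdot z-v(z)\ge x\cdot z-Q(z)=U(x_0)+z_0\cdot\xi+\tfrac12\,\xi\cdot M^{-1}\xi.
\]
So a quadratic with Hessian $M^{-1}-KI$ touches $u$ from below at $x_0$. Proposition \ref{perron}(3) gives $F(M^{-1}-KI)\le\psi(x_0)$, and Lemma \ref{dual} gives $G(M)\ge g(x_0)$.
\end{proof}

\noindent\textbf{Step 3. The Hessian of $v$ is positive definite.}
Fix a unit vector $e$.

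\begin{claim}\label{open}
If $z_0\in Z$ and $v_{ee}(z_0)=0$, then $v_{ee}=0$ near $z_0$.
\end{claim}

\begin{proof}
Let $B_{3r}(z_0)\Subset Z$ and $0<t<r$. For $z\in\overline{B_{2r}(z_0)}$, write
\[
h(z)=v(z+te)+v(z-te)-2v(z),\qquad x=Dv(z),\qquad x_\pm=Dv(z\pm te).
\]
Then $Dh=x_++x_--2x$. Adding the two cases $z'=z\pm te$ of \eqref{key}, we get
\begin{equation}\label{absorb}
h\ \ge\ \frac m2\big(|x_+-x|^2+|x_--x|^2\big).
\end{equation}
Let $L$ be the Lipschitz constant of $Dg$. We use, in order, \eqref{pucci}, the convexity of $G$ together with Claim \ref{eq}, Taylor's formula on the convex set $\Omega$, and \eqref{absorb}:
\begin{align*}
\mathcal M^-(D^2h)&\le 2G\Big(\frac{D^2v(z+te)+D^2v(z-te)}2\Big)-2G(D^2v(z))\\
&\le g(x_+)+g(x_-)-2g(x)\\
&\le Dg(x)\cdot Dh+\frac L2\big(|x_+-x|^2+|x_--x|^2\big)\\
&\le \|Dg\|_{L^\infty}|Dh|+\frac Lm\,h.
\end{align*}
By Theorem \ref{WH}, $\int_{B_r(z_0)}h^p\le C\,h(z_0)^p$ with $p$ and $C$ independent of $t$. Divide by $t^{2p}$ and let $t\to0$. Since $v\in C^2(Z)$, we obtain
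\[
\int_{B_r(z_0)}v_{ee}^p\le C\,v_{ee}(z_0)^p=0.\qedhere
\]
\end{proof}

Now suppose that $v_{ee}(z_0)=0$ for some $z_0\in Z$, and let $x_0=Dv(z_0)$. By \eqref{fiber}, the set
\[
E=\{z: Dv(z)=x_0,\ v_{ee}(z)=0\}\subset Z
\]
is compact and nonempty. Choose $z\in E$ with $z\cdot e$ maximal. By Claim \ref{open}, $v_{ee}=0$ near $z$. Since $D^2v\ge0$, this forces $(D^2v)e=0$ near $z$. Hence $z+se\in E$ for small $s>0$, contrary to the choice of $z$. As $e$ was arbitrary, $D^2v>0$ in $Z$.

\medskip
\noindent\textbf{Step 4. Return to $u$.}
By Steps 2 and 3, $Dv:Z\to\Omega$ is a local $C^{1,\alpha}$ diffeomorphism. Its fibers \eqref{fiber} are therefore discrete. They are also nonempty and convex, so each is a single point. Thus $U$ is differentiable in $\Omega$, and $DU$ is the inverse map of $Dv$. It follows that $u\in C^{2,\alpha}_{\rm loc}(\Omega)$ and
\[
D^2u(x)=\big(D^2v(z)\big)^{-1}-KI\qquad\text{for }x=Dv(z).
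\]
Claim \ref{eq} and Lemma \ref{dual} now give $F(D^2u)=\psi$. By Proposition \ref{perron}(1), $u$ solves \eqref{DP}.

The first difference quotients of $u$ solve linear, locally uniformly elliptic equations whose coefficients and right hand sides are locally bounded in $C^\alpha$. The interior Schauder estimate gives $u\in C^3(\Omega)$, so every H\"older exponent in $(0,1)$ is allowed in the theorem.

Finally, let $u_1$ and $u_2$ be two solutions with $u_1>u_2$ somewhere. For small $\varepsilon>0$, the function $u_1-u_2+\varepsilon|x|^2$ has an interior maximum. At that point
\[
\psi=F(D^2u_1)\le F(D^2u_2-2\varepsilon I)<\psi,
\]
which is impossible. This proves uniqueness. \qed

\section{Proof of Theorem \ref{const}}

We first check the comparison principle. Let $u_1$ be an upper semicontinuous subsolution and $u_2$ a lower semicontinuous supersolution, both defined on $\Om$, with $u_1\le u_2$ on $\partial\Omega$. Suppose $u_1>u_2$ somewhere. For a small $\varepsilon>0$ and a large $j$, the function
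\[
u_1(x)+\varepsilon|x|^2-u_2(y)-\frac j2|x-y|^2
\]
attains its maximum over $\Om\times\Om$ in $\Omega\times\Omega$. The Crandall--Ishii lemma \cite[Theorem 3.2]{CIL} gives matrices $A\le B$ in the closed second order superjet of $u_1+\varepsilon|x|^2$ and the closed subjet of $u_2$, respectively. Since $\psi$ is constant, $F(A-2\varepsilon I)\ge\psi\ge F(B)$. This contradicts the strict monotonicity of $F$. Hence $u_1\le u_2$, and uniqueness follows.

The construction of the barriers \eqref{barrier} uses only $\max|\psi|<n\frac\pi2$, and by comparison every $b^-$ lies below every $b^+$. Take the upper semicontinuous envelope of $\sup b^-$ and the lower semicontinuous envelope of $\inf b^+$, over all $y$ and $\varepsilon$. These are a subsolution and a supersolution, and both attain the boundary values $\phi$ continuously. Given comparison and such a pair, Ishii's version of Perron's method \cite[Section 4]{CIL} produces a solution in $C^0(\Om)$. \qed

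\section{Appendix}

\begin{proof}[Proof of Lemma \ref{concave}]
(1) Each of the $n$ angles is less than $\frac\pi2$, so each is at least $\delta-\frac\pi2$.

(2) Let $\arccot=\frac\pi2-\arctan$, and define
\[
\Gamma_k=\Big\{\lambda\in\R^k:\sum_{i=1}^k\arccot\lambda_i<\pi\Big\},\qquad q_k(\lambda)=\cot\Big(\sum_{i=1}^k\arccot\lambda_i\Big).
\]
Then $A\in\Gamma$ exactly when its vector of eigenvalues $\lambda(A)$ lies in $\Gamma_n$, and in that case $H(A)=q_n(\lambda(A))$.

We show by induction that $\Gamma_k$ is convex and $q_k$ is concave on it. For $k=1$ we have $\Gamma_1=\R$ and $q_1(\lambda)=\lambda$. Next,
\[
\Gamma_{k+1}=\{(\lambda,t)\in\Gamma_k\times\R: q_k(\lambda)+t>0\},\qquad q_{k+1}(\lambda,t)=t-\frac{1+t^2}{q_k(\lambda)+t}.
\]
The set is convex because $q_k$ is concave. The function is concave because $(1+t^2)/y$ is convex in $(t,y)$ and decreasing in $y$ for $y>0$.

To pass to matrices, let $A,B\in\Gamma$ and $0\le\tau\le1$, and choose an orthonormal basis in which $C=(1-\tau)A+\tau B$ is diagonal. The diagonal $d(A)$ of $A$ in this basis is the image of $\lambda(A)$ under a doubly stochastic matrix. By Birkhoff's theorem, it is a convex combination of permutations of $\lambda(A)$. Since $\Gamma_n$ and $q_n$ are symmetric, $d(A)\in\Gamma_n$ and $q_n(d(A))\ge H(A)$. The same holds for $B$. As $\lambda(C)=(1-\tau)d(A)+\tau d(B)$, we conclude that $C\in\Gamma$ and $H(C)\ge(1-\tau)H(A)+\tau H(B)$.
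\end{proof}

\end{document}
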